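\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Linearly constrained frameworks with rotational symmetry]{Rigidity of linearly constrained frameworks with rotational symmetry: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25; 05B35.\\
Key words and phrases: rigidity, linearly constrained framework, incidental symmetry, direction network, Rado's theorem}

\begin{abstract}
A linearly constrained framework in the plane is a bar-joint framework in which some joints slide along fixed lines. Nixon, Schulze and Wall characterised the graphs that have an isostatic realisation of this kind with $n$-fold rotational symmetry, when $n$ is $2$ or odd. Their proof is a recursive construction supported by a long case analysis. We give a short proof that uses only linear algebra. It chooses the directions of the bars before the positions of the joints, and one dimension count justifies both choices. The same proof covers every $n$, including the even orders that they left open.
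\end{abstract}

\maketitle

\section{Introduction}

A bar-joint \emph{framework} in the plane is a graph whose vertices are placed at points and whose edges are regarded as stiff bars. Whether a generic framework is rigid is decided by counting edges in subgraphs, as was shown by Pollaczek-Geiringer \cite{PG} and later by Laman \cite{Laman}. In a \emph{linearly constrained} framework some of the joints must also stay on given lines, and each such constraint is recorded as a loop of the graph. The framework is \emph{isostatic} if its constraints are independent and allow no non-zero infinitesimal motion. Streinu and Theran \cite{STh} proved that the graphs of the generic isostatic frameworks are again described by edge counts. These graphs are called \emph{tight}.

Symmetry puts a framework in special position, so the generic theorems need not apply to it. One may then study only the motions that keep the symmetry (\emph{forced} symmetry), as in \cite{MT,Tan}, or all motions (\emph{incidental} symmetry), as in \cite{Sch,ST,LS}. Nixon, Schulze and Wall \cite{NSW} took up the second problem for linearly constrained frameworks. They showed that the graph of an isostatic framework with rotation group $C_n$ is \emph{$C_n$-tight}, meaning that it is tight and that the group acts freely, with a small exception at the centre of rotation when $n$ is $2$ or $4$. Their main result \cite[Theorems 5.10 and 6.7]{NSW} is the converse for $n=2$ and for odd $n$. To prove it they build every $C_n$-tight graph from base graphs by symmetric Henneberg-type moves. Most of the work lies in an analysis of critical vertex sets, carried out separately for $n=2$ and for odd $n$, which shows that some move can always be reversed. The analysis does not extend to even $n\geq 4$.

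In this article we prove the characterisation for all $n$ at once (Theorem~\ref{thm:main}), without any graph operations. We first replace the edge vectors in the rigidity matrix by freely chosen directions, one for each orbit. By Rado's theorem, the resulting matrix is generically invertible provided that certain spaces of linear forms are large enough. Lemma~\ref{lem:count} reads this off from the edge counts. For symmetric motions and loopless subgraphs the count has one dimension to spare, and this is exactly what is needed to realise the chosen directions by distinct, symmetrically placed points.

The tools are known. Choosing directions first is Whiteley's direction network method \cite{W88,W89}. It was applied to linear constraints by Streinu and Theran \cite{STh}, and to forced rotational symmetry by Malestein and Theran \cite{MT}, whose approach is the closest to ours. Representing an edge by a subspace goes back to Lov\'asz and Yemini \cite{LY} and, with symmetry, to Tanigawa \cite{Tan}. The splitting of motions by characters is used as in \cite{BS2,ST}, and edge counts in a symmetric graph were related to counts of orbits by Theran \cite{Th}. What we add is the observation that, for a $C_n$-tight graph, a single count handles every character and also produces the points. We prove everything that we use, including Rado's theorem. In particular the Streinu--Theran theorem is not assumed: it is the case $n=1$.

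Section~\ref{sec:basics} contains the definitions and Section~\ref{sec:nec} the necessary conditions. The directions are chosen in Section~\ref{sec:dir}, and the main theorem is deduced in Section~\ref{sec:main}.

\section{Rigidity theory}\label{sec:basics}

All graphs $G=(V,E,L)$ are finite \emph{looped simple graphs}: $(V,E)$ is a simple graph and $L$ is a set of loops, several of which may share a vertex. The word \emph{edge} always refers to a member of $E$. We write $x\cdot y=x_1y_1+x_2y_2$ for $x,y\in\CC^2$, and $J$ for the rotation through $\pi/2$ about the origin.

\subsection{Linearly constrained frameworks}

A \emph{linearly constrained framework} $(G,p,q)$ consists of a graph $G$, an injective map $p:V\to\R^2$, and a map $q:L\to\R^2$ giving the normals of the constraining lines. Its \emph{rigidity matrix} $R=R(G,p,q)$ sends a map $u:V\to\R^2$ to the vector with entries
\begin{align*}
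(Ru)_{ab}&=(p(a)-p(b))\cdot(u(a)-u(b)) &&\text{for each edge $ab$,}\\
(Ru)_{\ell}&=q(\ell)\cdot u(a) &&\text{for each loop $\ell$ at a vertex $a$.}
\end{align*}
The members of the kernel are the \emph{infinitesimal motions}. The framework is \emph{isostatic} if $R$ is square and invertible.

The graph $G$ is \emph{tight} if $|E|+|L|=2|V|$ and every subgraph $(V',E',L')$ satisfies
\begin{align}
|E'|+|L'|&\leq 2|V'|,\label{eq:all}\\
|E'|&\leq 2|V'|-3\quad\text{if $E'\neq\emptyset$.}\label{eq:edges}
\end{align}

\subsection{Symmetric linearly constrained frameworks}

Let $C_n$ be the group of rotations about the origin through multiples of $2\pi/n$. A \emph{$C_n$-symmetric graph} is a graph with an action of $C_n$ by automorphisms, where an automorphism permutes the loops as well as the vertices and edges. A framework on such a graph is \emph{$C_n$-symmetric} if
\[
p(\gamma v)=\gamma p(v)\quad\text{and}\quad q(\gamma\ell)=\pm\gamma q(\ell)
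\qquad(\gamma\in C_n,\ v\in V,\ \ell\in L).
\]
The signs are immaterial, since reversing a normal only negates a row of $R$. The graph is \emph{$C_n$-isostatic} if some $C_n$-symmetric framework on it is isostatic. In that case so is every \emph{$C_n$-generic} framework on it, that is, every one of largest rank among the $C_n$-symmetric frameworks.

The group acts on maps $u:V\to\CC^2$ by $(T_\gamma u)(v)=\gamma^{-1}u(\gamma v)$. Rotations preserve the dot product, so in a $C_n$-symmetric framework
\begin{equation}\label{eq:commute}
(RT_\gamma u)_e=\pm(Ru)_{\gamma e}\qquad(e\in E\cup L).
\end{equation}
The sign is $+$ for an edge, and for a loop it is the sign in $q(\gamma e)=\pm\gamma q(e)$.

\section{Necessary conditions for isostatic frameworks}\label{sec:nec}

A $C_n$-symmetric graph is \emph{$C_n$-tight} if it is tight and one of the following holds:
\begin{itemize}
\item[(a)] $C_n$ acts freely on the vertices, edges and loops;
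\item[(b)] $n\in\{2,4\}$, there is a vertex $o$ fixed by $C_n$ that carries two loops, each with stabiliser of order $2$, and $C_n$ acts freely on all other vertices, edges and loops.
\end{itemize}
These are the conditions that \cite[Corollary 3.4 and Table 2]{NSW} place on the non-identity rotations in the group. Their necessity comes from the trace argument of \cite{FG,NSW}, which we include for completeness.

\begin{thm}\label{thm:nec}
Every $C_n$-isostatic graph is $C_n$-tight.
\end{thm}

\begin{proof}
Let $(G,p,q)$ be $C_n$-symmetric and isostatic. Then $|E|+|L|=2|V|$. The rows of a subgraph are independent and use only $2|V'|$ columns, which gives \eqref{eq:all}. The edge rows vanish on the constant maps and on $Jp$. These span a space of dimension $3$ on any two or more vertices, which gives \eqref{eq:edges}. So $G$ is tight, and we may assume that $n\geq2$.

Let $\gamma\neq1$ have angle $\theta$, and let it fix $v_\gamma$ vertices, $e_\gamma$ edges and $l_\gamma$ loops. As $p$ is injective, $\gamma$ fixes a vertex exactly when that vertex is at the origin. If $\gamma$ fixes an edge $ab$ or a loop $\ell$, then it preserves the line spanned by the non-zero vector $p(a)-p(b)$ or $q(\ell)$, so it is the half-turn. By \eqref{eq:commute}, $RT_\gamma R^{-1}$ is a signed permutation matrix whose diagonal has $+1$ at each fixed edge and $-1$ at each fixed loop. Taking traces,
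\begin{equation}\label{eq:trace}
2v_\gamma\cos\theta=e_\gamma-l_\gamma.
\end{equation}

If no vertex is at the origin, then $v_\gamma=l_\gamma=0$, and hence $e_\gamma=0$, for all $\gamma\neq1$. This is (a). Suppose that a vertex $o$ is at the origin. Then \eqref{eq:trace} with $\theta=2\pi/n$ shows that $n=2$ or $\cos(2\pi/n)=0$, so $n\in\{2,4\}$. For the half-turn it gives $l_\gamma=e_\gamma+2$. All fixed loops are at $o$, which has at most two loops by \eqref{eq:all}. Thus $l_\gamma=2$ and $e_\gamma=0$, and (b) holds.
\end{proof}

\section{Choosing directions}\label{sec:dir}

We use the linear case of Rado's theorem \cite{Rado}. The proof is the induction that Halmos and Vaughan \cite{HV} gave for Hall's theorem.

\begin{lem}[Rado]\label{lem:rado}
Let $A_1,\dots,A_m$ be subspaces of a finite-dimensional vector space such that $\dim\sum_{i\in I}A_i\geq|I|$ for all $I\subseteq\{1,\dots,m\}$. Then there are linearly independent vectors $a_1,\dots,a_m$ with $a_i\in A_i$.
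\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Suppose that $B=\sum_{i\in I}A_i$ has dimension exactly $|I|$ for some non-empty proper subset $I$. Then the hypothesis holds both for $(A_i)_{i\in I}$ and for the remaining subspaces modulo $B$, and we combine the two resulting choices. If there is no such $I$, take any non-zero $a_m\in A_m$. The hypothesis then holds for $A_1,\dots,A_{m-1}$ modulo $a_m$.
\end{proof}

For the rest of this section $G$ is $C_n$-tight. In case (a), every mention of $o$ is to be ignored. For a character (homomorphism) $\chi:C_n\to\CC^\times$, put
\[
U_\chi=\{u:V\to\CC^2 \mid u(o)=0,\ u(\gamma v)=\chi(\gamma)\,\gamma u(v)\text{ for all $\gamma$ and $v$}\}.
\]
We write $U_1$ when $\chi$ is trivial. Choose a representative of each vertex orbit other than $\{o\}$. The values of $u\in U_\chi$ at these vertices are arbitrary and determine $u$, and we use them as coordinates.

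Let $S$ consist of one representative of each orbit of edges or loops, leaving out the loops at $o$. All these orbits have size $n$, so $|E|+|L|=2|V|$ gives
\begin{equation}\label{eq:square}
|S|=\dim U_\chi\quad\text{for every $\chi$.}
\end{equation}
For $e\in S$, put $\delta_eu=u(a)-u(b)$ if $e$ is an edge $ab$ (with its ends in a fixed order), and $\delta_eu=u(a)$ if $e$ is a loop at $a$. As $d$ ranges over $\CC^2$, the linear forms $u\mapsto d\cdot\delta_eu$ make up a subspace $A_e^\chi$ of the dual of $U_\chi$.

\begin{lem}\label{lem:count}
For every character $\chi$ and every non-empty $F\subseteq S$,
\[
\dim\sum_{e\in F}A_e^\chi\geq|F|.
\]
The inequality is strict if $\chi$ is trivial and $F\subseteq E$.
\end{lem}

\begin{proof}
Let $H$ be the subgraph formed by the orbits of the members of $F$, together with their end-vertices. The group permutes the connected components of $H$. Different orbits of components involve disjoint sets of coordinates, so both sides of the inequality are sums over these orbits. We may therefore assume that there is only one.

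Let $K$ be a component, let $h$ be the order of its stabiliser, and let $k$ be the number of vertex orbits in $H$ other than $\{o\}$. Each orbit of size $n$ is shared equally among the $n/h$ components. Hence $K$ has $h|F|$ edges and loops, and $hk$ vertices other than $o$.

The restrictions to $H$ of the members of $U_\chi$ form a space of dimension $2k$. Let $Z$ be the subspace on which $\delta_e$ vanishes for all $e\in F$. Then
\[
\dim\sum_{e\in F}A_e^\chi-|F|=s-\dim Z,\qquad\text{where } s=2k-|F|.
\]
By symmetry, any $u\in Z$ agrees at the two ends of every edge of $H$ and is zero at every loop of $H$. So it takes a constant value $x\in\CC^2$ on $K$, and $x$ determines $u$. In particular $\dim Z\leq2$.

\emph{Case 1: $K$ contains a loop or the vertex $o$.} Then $x=0$, so $Z=0$. Apply \eqref{eq:all} to $K$, with the two loops at $o$ added if $o\in K$. This gives $h|F|\leq2hk$, so $s\geq0$. If $F\subseteq E$, then \eqref{eq:edges} gives $h|F|\leq2(hk+1)-3$, so $s>0$.

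\emph{Case 2: $K$ contains neither.} Now \eqref{eq:edges} gives $hs\geq3$. The stabiliser of $K$ contains the rotation $\gamma$ through $2\pi/h$, so $x=\chi(\gamma)\gamma x$. Since $s$ is an integer, we have the following.
\begin{itemize}
\item If $h=1$, then $s\geq3>\dim Z$.
\item If $h=2$, then $s\geq2\geq\dim Z$.
\item If $h\geq3$, then $s\geq1\geq\dim Z$, because $\gamma$ is not a scalar matrix.
\end{itemize}
Finally, if $h\geq2$ and $\chi$ is trivial, then $x=\gamma x$ forces $x=0$, so $s>0=\dim Z$.
\end{proof}

The first statement of the lemma will make the rigidity matrix invertible, and the second will keep the points apart.

\begin{lem}\label{lem:dir}
There are vectors $d_e\in\R^2$, for $e\in S$, and an injective map $w:V\to\R^2$ belonging to $U_1$, such that:
\begin{itemize}
\item[(i)] for every $\chi$, the forms $d_e\cdot\delta_e$ with $e\in S$ are a basis of the dual of $U_\chi$;
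\item[(ii)] $d_e\cdot\delta_ew=0$ for every $e\in S\cap E$.
\end{itemize}
\end{lem}

\begin{proof}
Placing the representative vertices in $\R^2$ at distinct positive distances from the origin gives an injective member of $U_1$. So for any two distinct vertices $a,b$, one of the two entries of $u(a)-u(b)$ is a non-zero linear form $f_{ab}$ on $U_1$. Consider the following conditions on $d=(d_e)\in(\CC^2)^S$, one for each character $\chi$ and one for each pair $a\neq b$:
\begin{itemize}
\item the forms $d_e\cdot\delta_e$ with $e\in S$ are independent on $U_\chi$;
\item the forms $d_e\cdot\delta_e$ with $e\in S\cap E$, together with $f_{ab}$, are independent on $U_1$.
\end{itemize}
Each condition on its own holds for some $d$, by Lemmas~\ref{lem:rado} and~\ref{lem:count}. For the first kind we use the subspaces $A_e^\chi$ with $e\in S$. For the second we use the subspaces $A_e^1$ with $e\in S\cap E$ and the line $\CC f_{ab}$; the strict inequality in Lemma~\ref{lem:count} allows for this one extra subspace.

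Each condition is therefore implied by the non-vanishing of a minor that is a non-zero polynomial in $d$. The product of these finitely many polynomials cannot vanish at every real point, so we can fix a real $d$ satisfying all the conditions. By \eqref{eq:square}, (i) holds.

Let $W$ be the real vector space of all real-valued $w\in U_1$ that satisfy (ii). The forms in a condition of the second kind are independent and have real coefficients in our coordinates, so $f_{ab}$ is not identically zero on $W$. A real vector space is not a finite union of proper subspaces. Hence some $w\in W$ has $f_{ab}(w)\neq0$ for all $a\neq b$, and this $w$ is injective.
\end{proof}

\section{\texorpdfstring{$C_n$}{Cn}-symmetric isostatic graphs}\label{sec:main}

It remains to turn the points $w(v)$ through a right angle.

\begin{thm}\label{thm:main}
For every $n\geq1$, a $C_n$-symmetric looped simple graph is $C_n$-isostatic if and only if it is $C_n$-tight.
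\end{thm}

\begin{proof}
One direction is Theorem~\ref{thm:nec}. For the other, let $G$ be $C_n$-tight and take $d$ and $w$ from Lemma~\ref{lem:dir}. Put $p=Jw$, and put $q(\gamma\ell)=\gamma d_\ell$ for $\ell\in S\cap L$ and $\gamma\in C_n$. In case (b), give the two loops at $o$ the normals $(1,0)$ and $(0,1)$; up to sign these are fixed by the half-turn and exchanged by a quarter-turn, as the loops are. The map $p$ is injective and $J$ commutes with rotations, so $(G,p,q)$ is a $C_n$-symmetric framework.

For $e\in S\cap E$, the vectors $\delta_ew$ and $d_e$ are non-zero and perpendicular, so $\delta_ep$ is a non-zero multiple of $d_e$. Thus for every $e\in S$, whether an edge or a loop, row $e$ of $R=R(G,p,q)$ is a non-zero multiple of the form $d_e\cdot\delta_e$.

Suppose that the square matrix $R$ is singular. Its complex kernel is invariant under the operators $T_\gamma$, by \eqref{eq:commute}. As $C_n$ is cyclic, the kernel contains a common eigenvector $u\neq0$, say $T_\gamma u=\chi(\gamma)u$ for a character $\chi$. In case (b) the two loops at $o$ force $u(o)=0$. So $u\in U_\chi$ and $d_e\cdot\delta_eu=0$ for all $e\in S$, contrary to Lemma~\ref{lem:dir}(i). Hence $(G,p,q)$ is isostatic.
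\end{proof}

The cases $n=2$ and $n$ odd are Theorems 5.10 and 6.7 of \cite{NSW}.

\section{Concluding remarks}

The obstacle to even orders described in \cite{NSW} is a vertex set $X$ that is preserved by the half-turn, spans $2|X|-4$ edges, and is disjoint from its other rotated copies. Such a set can block a reduction move. In Lemma~\ref{lem:count} it appears as the case $h=s=2$, which needs no special treatment.

The proof does not apply as it stands to groups containing a reflection. A reflection may fix arbitrarily many vertices, edges and loops, so the orbit counts change. It also fails to commute with $J$, so $Jw$ no longer has the required symmetry. Malestein and Theran \cite{MT} overcame the second difficulty for forced symmetry, and it would be interesting to know whether their technique can be combined with a count like that of Lemma~\ref{lem:count}.

\end{document}
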